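# A short proof of Lee's theorem on algebraic two-torsion in rational knot concordance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaewon Lee proved that the twist knots of order two in the algebraic rational concordance group generate a subgroup of infinite rank in the topological rational concordance group. We give a short proof of this theorem and of the general obstruction behind it. The obstruction holds without the hypotheses of strong irreducibility and strong coprimality. The computation for twist knots is replaced by a cobordism with a single 2-handle, which shows that all sufficiently twisted twist knots are linearly independent.

## 1. Introduction

Manifolds are compact, oriented and topological, and discs are locally flat. Let $\mathcal C_{\mathbb Q}$ be the knot concordance group modulo knots that bound a disc in a rational homology 4-ball. Let $\mathcal{AC}_{\mathbb Q}$ be Cha's algebraic rational concordance group [Cha07]. For $n\ge1$, the twist knot $T_n$ is the $n$-twisted positive Whitehead double of the unknot.

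For a knot $J$, let $M_J$ be its zero surgery and let $\pi=\pi_1M_J$. The rational Alexander module $A(J)=(\pi'/\pi'')\otimes\mathbb Q$ is a torsion module over $\Lambda=\mathbb Q[t^{\pm1}]$ whose order is the Alexander polynomial $\Delta_J$. A submodule $P\subset A(J)$ determines a normal subgroup $\pi_P=\{\gamma\in\pi':[\gamma]\in P\}$, and hence a von Neumann $\rho$-invariant
$$\rho(J,P)=\rho(M_J,\ \pi\to\pi/\pi_P).$$
The two extreme cases are $\rho^{(0)}(J)=\rho(J,A(J))$ and $\rho^{(1)}(J)=\rho(J,0)$.

### Previous results

**Theorem** (Lee [Lee24, Theorems 1.1–1.3]).

**(A)** *There are knots of order 2 in $\mathcal{AC}_{\mathbb Q}$ which generate $\mathbb Z^\infty$ in $\mathcal C_{\mathbb Q}$.*

**(B)** *Let $K_i$ be knots of finite order in $\mathcal{AC}_{\mathbb Q}$ with $\rho^{(1)}(K_i)\ne0$. Suppose that for all $c,d\geq1$ and $i\ne j$, the polynomial $\Delta_{K_i}(t^c)$ is irreducible and coprime to $\Delta_{K_j}(t^d)$. Then the $K_i$ are linearly independent in $\mathcal C_{\mathbb Q}$.*

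**(C)** *The twist knots of order 2 in $\mathcal{AC}_{\mathbb Q}$ generate a subgroup of infinite rank in $\mathcal C_{\mathbb Q}$.*

To my knowledge, Lee's is the only earlier proof. For (B), he extends Davis's localized $\rho$-invariants [Dav12a] to every complexity $c$. He proves their additivity using cabling cobordisms, and proves a vanishing theorem for knots with anisotropic localized Blanchfield form. For (A) and (C), he uses the irreducibility and coprimality theorems of Bullock and Davis [BD12]. He also uses Davis's estimates of $\rho^{(1)}(T_n)$ [Dav12a, Dav12b], which pass through derivative links of $T_n\#T_n$ and their multivariable signatures.

Later, Lee [Lee25] determined the orders of twist knots in the smooth rational concordance group. He also decided their topological rational sliceness in all but seven cases. Neither result gives topological linear independence.

### What is new

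We prove (A), (B) and (C) without any of the inputs just listed, by way of two stronger statements.

**Theorem 1.** *Let $K_i$ be knots with nontrivial, pairwise coprime Alexander polynomials. Suppose that for each $i$ the numbers*
$$\rho(K_i,P)-\rho^{(0)}(K_i),\qquad P\subsetneq A(K_i),$$
*are all positive or all negative. Then the $K_i$ are linearly independent in $\mathcal C_{\mathbb Q}$.*

If $\Delta_K$ is irreducible, the only proper submodule of $A(K)$ is $0$. The sign hypothesis then just says $\rho^{(1)}(K)\ne\rho^{(0)}(K)$. In particular, (B) needs its polynomial hypotheses only for $c=d=1$.

**Theorem 2.** *There is an $n_0$ such that the knots $T_n$, $n\ge n_0$, are linearly independent in $\mathcal C_{\mathbb Q}$.*

There is no arithmetic condition on $n$. So Theorem 2 also answers, for large $m$, the question in [Lee24, §5] of whether $T_{m^2}$ has infinite order. I do not compute $n_0$. Davis's longer method gives explicit finite lists of exceptions for the knots it covers, but (A), (B) and (C) do not involve such lists.

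Two ideas make the proof short.

1. The earlier proof needs the localized Alexander module of *every* boundary component of a 4-manifold to *inject*. We need only that *one* of them maps *nontrivially*, because terms of the same sign cannot cancel. This follows directly from Poincaré duality, whatever the complexity.
2. We do not compute any $\rho$-invariant of $T_n$ other than $\rho^{(0)}$. The manifolds $M_{T_n}$ are Dehn fillings of one manifold, and a single 2-handle compares any such family with circle bundles over the torus, up to bounded error.

Several ingredients are borrowed. The 4-manifold in §3 and the use of primary parts come from [Dav12a] and [Lee24]. Reading off the boundary representation in the ordinary Alexander module, regardless of complexity, appears for a single knot in [CHL09, Proposition 5.8]. Lemma 3 is the classical evaluation of Meyer's function on a power of a Dehn twist [Mey73, Ati87], in $L^2$ language. The use of the Cheeger–Gromov bound in concordance goes back to [CT07], and growth of $\rho$-invariants under Dehn surgery is exploited in [Cha15].

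## 2. Standard facts

For a space with a homomorphism $\psi$ from its fundamental group to a countable group, $b_k^{(2)}$ denotes the associated $L^2$-Betti number. These numbers obey the usual rules for exact sequences, cell counts, Poincaré duality and the Euler characteristic. Also $b_0^{(2)}=0$ if $\psi$ has infinite image on each component. See [Lüc02]. We use the following general results.

**(F1)** The invariant $\rho(M,\varphi)$ of a closed 3-manifold depends only on $M$ and $\ker\varphi$, and changes sign with the orientation. If $W$ is a connected 4-manifold with $\partial W=\bigsqcup M_k$ and $\psi:\pi_1W\to G$ is a homomorphism, then
$$\sum_k\rho(M_k,\psi)=\sigma^{(2)}(W,\psi)-\sigma(W).$$
Intersection forms vanish on classes from the boundary. Hence $|\sigma^{(2)}(W,\psi)|\le b_2^{(2)}(W,Y)$ and $|\sigma(W)|\le b_2(W,Y)$ for any union $Y$ of boundary components, possibly empty. See [COT03, §5] and [LS03].

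**(F2)** Let $G$ have a torsion-free abelian normal subgroup with quotient $\mathbb Z$. If $Z$ is homotopy equivalent to a finite connected complex, $b_1(Z)=1$, and $\psi:\pi_1Z\to G$ is nontrivial, then $b_1^{(2)}(Z)=0$ [COT03, Proposition 2.11]. For such groups, $L^2$-Betti numbers equal ranks over $\mathbb QG$ [Cha08, Lemma 2.4].

**(F3)** If the fundamental group of a finite aspherical complex has an infinite abelian normal subgroup, then all $L^2$-Betti numbers of the universal cover vanish [CG86], [Lüc02, Theorem 7.2].

**(F4)** For each closed 3-manifold $Y$ there is a constant $C_Y$ with $|\rho(Y,\varphi)|\le C_Y$ for all $\varphi$ [CG85].

**(F5)** The number $\rho^{(0)}(J)$ is the average of the Levine–Tristram signature function of $J$ [COT04, Proposition 5.1].

**(F6)** A knot with metabolic Seifert form is zero in $\mathcal{AC}_{\mathbb Q}$. If $J$ is zero in $\mathcal{AC}_{\mathbb Q}$, then its signature function vanishes almost everywhere, and $\Delta_J(t^c)=g(t)g(t^{-1})$ up to a unit, for some $c\ge1$ and $g\in\Lambda$. See [Cha07] and also [CFHH13].

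## 3. The obstruction

*Proof of Theorem 1.* Suppose there is a nontrivial linear relation. After negating it if necessary, some knot $K$ of the family has positive coefficient. So there is a rationally slice knot $J=J_1\#\cdots\#J_r$ such that $J_1=\dots=J_a=K$ for some $a\geq 1$, while $\Delta_{J_k}$ is coprime to $\Delta_K$ for $k>a$. Write $M_k=M_{J_k}$.

**Step 1: a 4-manifold with no signature defect.** Let $E$ be the exterior of a slice disc for $J$ in a rational homology ball. Then $\partial E=M_J$, and the inclusion of a meridian into $E$ is a rational homology equivalence.

Let $C$ be the standard cobordism between $\bigsqcup M_k$ and $M_J$. To build it, choose disjoint discs $D_k\subset\partial B^3$. Then glue $S^1\times B^3$ to $\bigsqcup M_k\times[0,1]$ by identifying $S^1\times D_k$ with the surgery solid torus in $M_k\times1$. Up to homotopy, $C$ is the union of the $M_k$ along a common meridian, which is also the meridian of $J$. So this meridian generates $H_1(C)=\mathbb Z$, and $H_2(C)=\bigoplus H_2(M_k)$, and $\chi(C)=0$.

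Put $X=C\cup_{M_J}E$, oriented so that $\partial X=\bigsqcup M_k$. Then $\chi(X)=0$. By Mayer–Vietoris, $H_1(X;\mathbb Q)=\mathbb Q$ is generated by the meridian, and $H_2(X;\mathbb Q)$ comes from $\partial X$. In particular $\sigma(X)=0$. Let
$$\varepsilon:\pi_1X\to H_1(X)/\text{torsion}\cong\mathbb Z$$
be the projection. It sends all the meridians to the same nonzero integer $c$, which we may take to be positive.

Let $\psi:\pi_1X\to G$ be any homomorphism with $G$ as in (F2) and $\ker\psi\subset\ker\varepsilon$. It has infinite image on each $M_k$. Together with (F2), this gives
$$b_0^{(2)}(\partial X)=b_0^{(2)}(X)=b_1^{(2)}(X)=0.$$
Hence $b_0^{(2)}(X,\partial X)=b_1^{(2)}(X,\partial X)=0$, and by duality $b_4^{(2)}(X)=b_3^{(2)}(X)=0$. Therefore $b_2^{(2)}(X)=\chi(X)=0$, and (F1) gives
$$\sum_{k=1}^r\rho(M_k,\psi)=0.\tag{1}$$

**Step 2: some boundary class survives.** Use $\varepsilon$ to take coefficients in $\Lambda$. Step 1 with $\psi=\varepsilon$ shows that $H_*(X;\Lambda)$ is torsion. By duality, so is $H_*(X,\partial X;\Lambda)$.

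The preimage of $M_k$ in the infinite cyclic cover of $X$ consists of $c$ copies of the infinite cyclic cover of $M_k$. Thus
$$H_1(M_k;\Lambda)=A(J_k)\oplus tA(J_k)\oplus\dots\oplus t^{c-1}A(J_k),\tag{2}$$
where $t^c$ acts on $A(J_k)$ as the usual Alexander variable. This module is annihilated by $\Delta_{J_k}(t^c)$.

Put $p=\Delta_K(t^c)$. For a finitely generated torsion $\Lambda$-module $H$, let $H_p$ be the submodule of elements killed by a power of $p$. It is a natural direct summand, so $H\mapsto H_p$ is exact. For $k\le a$, the module (2) is nonzero and equals its $p$-part. For $k>a$ its $p$-part is zero, because a Bézout identity for $\Delta_K$ and $\Delta_{J_k}$ survives the substitution $t\mapsto t^c$.

Consider the exact sequence, with coefficients in $\Lambda$,
$$H_2(X)_p\xrightarrow{u}H_2(X,\partial X)_p\to H_1(\partial X)_p\xrightarrow{j}H_1(X)_p\xrightarrow{v}H_1(X,\partial X)_p .$$
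We claim that $j\neq0$. Suppose that $j=0$. Then $v$ is injective, so $\operatorname{Ext}^1_\Lambda(v,\Lambda)$ is surjective, as $\Lambda$ is a principal ideal domain. All the homology modules are torsion, so the universal coefficient theorem identifies this surjection with $H^2(X,\partial X)_p\to H^2(X)_p$. Since $p$ is symmetric, Poincaré duality identifies that map with $u$. So $u$ is surjective, and therefore $j$ is injective. This is impossible, because $j=0$ and $H_1(\partial X)_p\ne0$.

**Step 3: no cancellation.** Let $L$ be the kernel of the composite
$$\ker\varepsilon\to H_1(X;\Lambda)\to H_1(X;\Lambda)_p ,$$
where the first map is the Hurewicz map of the cover and the second is the projection. The projection is $\Lambda$-linear, so $L$ is normal in $\pi_1X$. The group $\ker\varepsilon/L$ lies in a rational vector space. Hence (1) applies to $\psi:\pi_1X\to\pi_1X/L$.

Let $P_k$ be the kernel of $A(J_k)\to H_1(X;\Lambda)_p$. It is a submodule of $A(J_k)$. Since $c\ne0$, the kernel of $\psi$ on $\pi_1M_k$ consists of the elements of $(\pi_1M_k)'$ whose class lies in $P_k$. Thus $\rho(M_k,\psi)=\rho(J_k,P_k)$. Similarly, $\rho(M_k,\varepsilon)=\rho^{(0)}(J_k)$. Subtracting (1) for $\varepsilon$ from (1) for $\psi$ gives
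$$\sum_{k=1}^r\big(\rho(J_k,P_k)-\rho^{(0)}(J_k)\big)=0.\tag{3}$$

The terms with $P_k=A(J_k)$ vanish, and they include all terms with $k>a$. By (2), the $A(J_k)$ generate $H_1(\partial X;\Lambda)$ over $\Lambda$. Since $j\ne0$, at least one $P_k$ is therefore proper. So (3) is a nonempty sum of numbers $\rho(K,P)-\rho^{(0)}(K)$ with $P\subsetneq A(K)$. These are all positive or all negative, a contradiction. ∎

*Proof of (B).* By (F5), (F6) and the additivity of the signature function, $\rho^{(0)}(K_i)=0$. Since $\Delta_{K_i}$ is irreducible, the only proper submodule of $A(K_i)$ is $0$. By hypothesis $\rho(K_i,0)\neq0$, so Theorem 1 applies. ∎

## 4. The $\rho$-invariants of Dehn fillings

**Lemma 3.** *For $n\geq1$, let $B_n$ be the circle bundle over the torus with Euler number $\pm n$. For a suitable orientation, $\rho(B_n,\mathrm{id})=n/3-1$.*

*Proof.* The manifold $B_n$ is also the torus bundle over the circle whose monodromy is the $n$th power of a Dehn twist. Orient it as the boundary of the genus one Lefschetz fibration $Z_n\to D^2$ with $n$ singular fibres, all with the same nonseparating vanishing cycle. See [GS99, §§3.1 and 8.2] for these fibrations and for the elliptic surface used below.

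The manifold $Z_n$ is $T^2\times D^2$ with $n$ two-handles attached along parallel curves, each with framing $-1$ relative to the fibre. Its second homology is spanned by the fibre, which pairs trivially with everything, and by the combinations $\sum x_kh_k$ of handles with $\sum x_k=0$. On the latter the form is $-\sum x_k^2$. Hence $\sigma(Z_n)=1-n$.

Let $W$ be a torus bundle over a sphere with at least two holes. It is aspherical, $\mathbb Z^2$ is normal in $\pi_1W$, and its boundary components are $\pi_1$-injective. By (F1) and (F3), the invariants $\rho(\,\cdot\,,\mathrm{id})$ of its boundary components sum to $-\sigma(W)$.

We obtain such bundles by deleting neighbourhoods of the singular fibres from a Lefschetz fibration. Each neighbourhood is a copy of $Z_1$, which has signature $0$. By Novikov additivity, the deletion does not change the signature. Apply this to the elliptic surface $\mathbb{CP}^2\#9\overline{\mathbb{CP}}{}^2$, which has twelve singular fibres and signature $-8$, and then to $Z_n$. We get
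$$-12\,\rho(B_1,\mathrm{id})=8,\qquad \rho(B_n,\mathrm{id})-n\,\rho(B_1,\mathrm{id})=n-1 .$$
The lemma follows. ∎

**Proposition 4.** *Let $N$ be a connected 3-manifold with torus boundary, and let $\mu,\lambda$ be a basis of $\pi_1\partial N$. For $n\ge1$, let $N_n$ be the Dehn filling along $\mu\lambda^n$. There are a constant $C_0$ and signs $s_n=\pm1$ such that*
$$\left|\rho(N_n,\varphi)-s_n\frac n3\right|\le C_0$$
*for every $n\geq1$ and every $\varphi:\pi_1N_n\to G$ for which $\varphi(\lambda)$ has infinite order.*

*Proof.* Let $F$ be a torus with one hole, and let $Q=F\times S^1$. Form the closed manifold $Y=N\cup Q$ by gluing $\partial F\times\mathrm{pt}$ to $\mu$ and $\mathrm{pt}\times S^1$ to $\lambda$, and orient it compatibly with $N$. Note that $Y$ depends on neither $n$ nor $\varphi$.

Let $Q_n$ be the filling of $Q$ along $\mu\lambda^n$. It is a circle bundle over the torus with fibre $\lambda$ and Euler number $\pm n$. So $Q_n\cong\pm B_n$, and $\lambda$ has infinite order in $\pi_1Q_n$. We can therefore form the amalgamated product
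$$\Gamma=G*_{\varphi(\lambda)=\lambda}\pi_1Q_n$$
over an infinite cyclic group, and both factors embed in $\Gamma$. The maps $\pi_1N\to G\subset\Gamma$ and $\pi_1Q\to\pi_1Q_n\subset\Gamma$ agree on $\lambda$, and both kill $\mu\lambda^n$. So they agree on the gluing torus and define $\psi:\pi_1Y\to\Gamma$.

Attach a 2-handle to $Y\times[0,1]$ along $\mu\lambda^n$, with the framing given by the gluing torus. This compresses the torus on both sides, so the new boundary is $N_n\#Q_n$. Attach a 3-handle along the connected sum sphere. The result is a cobordism $W$ from $Y$ to $N_n\sqcup Q_n$.

Since $\psi$ kills $\mu\lambda^n$, it extends over $W$. On $N_n$ and $Q_n$ the extension is $\varphi$ and $\mathrm{id}$ respectively, followed by embeddings into $\Gamma$. There is only one 2-handle, so $|\sigma(W)|\le1$ and $|\sigma^{(2)}(W,\psi)|\le1$. By (F1) and (F4),
$$|\rho(N_n,\varphi)+\rho(Q_n,\mathrm{id})|\le|\rho(Y,\psi)|+2\le C_Y+2 .$$
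By Lemma 3, $\rho(Q_n,\mathrm{id})=\pm(n/3-1)$, with a sign independent of $\varphi$. Take $C_0=C_Y+3$. ∎

## 5. Twist knots

The knot $T_n$ has Seifert matrix and Alexander polynomial
$$V_n=\begin{pmatrix}-1&1\\0&n\end{pmatrix},\qquad \Delta_n(t)=nt^2-(2n+1)t+n .$$

*Proof of Theorem 2.* A root $\alpha$ of $\Delta_n$ determines $n=\alpha/(1-\alpha)^2$, so the $\Delta_n$ are pairwise coprime. For $|\omega|=1$ and $\omega\ne1$, the Hermitian matrix $(1-\omega)V_n+(1-\bar\omega)V_n^T$ has diagonal entries of opposite signs, so its signature is zero. By (F5), $\rho^{(0)}(T_n)=0$.

Let $U\cup\eta$ be the Whitehead link. The knot $T_n$ is obtained from the unknot $U$ by $n$ full twists along a disc bounded by $\eta$. Let $N$ be the exterior of $\eta$ in $M_U=S^1\times S^2$. Let $\mu,\lambda$ be the meridian and longitude of $\eta$, suitably oriented. Since $\operatorname{lk}(U,\eta)=0$, twisting preserves the zero framing, and $M_{T_n}=N_n$.

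Put $\pi=\pi_1N_n$. Then
$$\pi/\langle\!\langle\lambda\rangle\!\rangle=\pi_1N/\langle\!\langle\mu,\lambda\rangle\!\rangle=\pi_1(S^1\times S^2)/\langle\!\langle\eta\rangle\!\rangle=\mathbb Z,$$
again because the linking number is zero. So $\lambda$ normally generates $\pi'$, and its class generates the module $A(T_n)$. For any proper submodule $P$, this class is nonzero in the rational vector space $A(T_n)/P$. Hence $\lambda$ has infinite order in $\pi/\pi_P$.

By Proposition 4, once $n>3C_0$ the numbers $\rho(T_n,P)$ with $P$ proper are all nonzero and have sign $s_n$. Theorem 1 applies. ∎

It remains to find infinitely many twist knots of order 2 in $\mathcal{AC}_{\mathbb Q}$. The next lemma is a special case of known results (compare [Dav12a] and [BD12]). We include a direct proof.

**Lemma 5.** *If $n=9k^2+9k+3$ with $k\ge0$, then $T_n$ has order 2 in $\mathcal{AC}_{\mathbb Q}$.*

*Proof.* Put $a=3k+2$, so that $n=a^2-a+1$. The form $V_n\oplus V_n$ vanishes on the rank two summand spanned by $(a,1,1,0)$ and $(1,0,1-a,1)$. So $2T_n=0$ in $\mathcal{AC}_{\mathbb Q}$. By (F6), it now suffices to show that $\Delta_n(t^c)$ is irreducible for every $c\geq1$.

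The discriminant of $\Delta_n$ is $4n+1=(2a-1)^2+4$. It lies strictly between $(2a-1)^2$ and $(2a)^2$, so $\Delta_n$ is irreducible over $\mathbb Q$.

Since $\Delta_n\equiv-t\pmod 3$, Hensel's lemma gives a root $\alpha$ in the 3-adic integers that is divisible by 3. The equation $(2n+1)\alpha=n(1+\alpha^2)$ shows that $\alpha$ has the same valuation as $n$, namely 1. By Eisenstein's criterion, $t^c-\alpha$ is irreducible over $\mathbb Q_3$, and hence over the quadratic field $\mathbb Q(\alpha)$. Any of its roots therefore has degree $2c$ over $\mathbb Q$. Such a root is also a root of $\Delta_n(t^c)$, which has degree $2c$ and so is irreducible. ∎

*Proof of (A) and (C).* The infinitely many knots $T_n$ with $n=9k^2+9k+3\ge n_0$ have order 2 in $\mathcal{AC}_{\mathbb Q}$ by Lemma 5. They are linearly independent in $\mathcal C_{\mathbb Q}$ by Theorem 2. ∎
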